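\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[On Seidel products in $QK_T(X)$]{On Seidel products in quantum $K$-theory of projective varieties with a torus action}
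\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula for multiplication by the Seidel element of a $\C^*$-action in the equivariant quantum $K$-theory of a smooth projective variety. It is a finite product of monomials in $q$ and operators from classical $K$-theory. The formula holds for every action modulo a monomial ideal, and this ideal is zero under a numerical condition weaker than convexity. As applications, we extend the Seidel product formula from flag varieties to semifree actions on non-homogeneous varieties, and reduce all structure constants to classical data for a class of actions with isolated fixed points. Examples show that the ideal cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Seidel \cite{Seid} attached a unit in quantum cohomology to a loop of Hamiltonian diffeomorphisms. In algebraic geometry such loops come from $\C^*$-actions, and the unit counts sections of an associated fibration over $\PP^1$. It is hard to compute in general. On a flag variety, however, multiplication by it permutes the Schubert classes up to powers of $q$ \cite{Belk, CMP}.

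The same happens in quantum $K$-theory. For the Grassmannian $Gr(k,n)$, Li, Liu, Song and Yang \cite[Theorem 1.1]{LLSY} gave a direct proof of the formula
\begin{equation}\label{eqGr}
\cO^{(1,\cdots,1)}*\cO^\lambda=\begin{cases}
q\,\cO^{(\lambda_2,\cdots,\lambda_k,0)},&\lambda_1=n-k,\\
\cO^{(\lambda_1+1,\cdots,\lambda_k+1)},&\lambda_1<n-k,
\end{cases}
\end{equation}
which is also a case of the Pieri rule in \cite{BuMi}. Buch, Chaput and Perrin \cite{BCP} treated all cominuscule flag varieties. Recently Ikeda, Kouno and Naito \cite{IKN} proved the equivariant formula for every $G/P$, using Kato's $K$-theoretic Peterson isomorphism \cite{Kato}. In all these results the variety is homogeneous and the $\C^*$-action is given by a minuscule coweight. We prove a formula which is subject to neither restriction.

Let $X$ be a connected smooth complex projective variety with an action of a torus $T$, and let $\gamma:\C^*\to T$ be a cocharacter acting nontrivially. Denote by $\cS_\gamma\in QK_T(X)$ its Seidel element (Definition \ref{defSeidel}), and put $\cT_\gamma=\cS_\gamma*$. Our formula for $\cT_\gamma$ involves the following classical data.

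\begin{itemize}
\item The normal bundle of a component $F$ of the fixed locus $X^\gamma$ splits as $N_F^+\oplus N_F^-$ according to the signs of the weights. The \emph{source} $F_0$ is the component with $N^-_{F_0}=0$. Define a curve class $d_F$ by $L\cdot d_F=\mathrm{wt}(L|_{F_0})-\mathrm{wt}(L|_F)$ for all linearized line bundles $L$. Let $q^{cD}$ be the operator which multiplies the summand $K_T(F)$ of $K_T(X^\gamma)$ by $q^{cd_F}$.
\item For $s\in\Q$, let $Y_s\subset X$ be the fixed locus of $\gamma(e^{2\pi\sqrt{-1}s})$. Call $s$ a \emph{wall} if $Y_s\neq X^\gamma$. Let $0=s_0<s_1<\cdots<s_l=1$ be the walls in $[0,1]$.
\item There are two canonical isomorphisms $\Phi^\pm_s:K_T(X^\gamma)\to K_T(Y_s)$. They extend a class along the two Bia\l ynicki-Birula decompositions of $Y_s$, and are computed by division with remainder (Lemma \ref{lemPhi}). When $Y_s=X$ we write $\Phi^\pm$. On flag varieties they give the Schubert classes.
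\end{itemize}

We also need a monomial ideal $I_\gamma$ (Definition \ref{defgood}). It is generated by the degrees of the invariant rational curves, possibly with orbifold points, for which the positive weights or the negative weights of the obstructions outweigh those of the deformations. We call the action \emph{numerically convex} if $I_\gamma=0$. Every action on a convex variety has this property.

\begin{thm}\label{mainthm}
For every $X$ and $\gamma$ as above, we have
\begin{equation}\label{eqmain}
\cT_\gamma\equiv\Theta_l\circ\cdots\circ\Theta_1 \pmod{I_\gamma},\qquad
\Theta_j=\Phi^-_{s_j}\circ q^{(s_j-s_{j-1})D}\circ(\Phi^+_{s_{j-1}})^{-1}.
\end{equation}
In particular, equality holds for every numerically convex action, and then $\cT_\gamma$ is a polynomial in $q$.
\end{thm}

The action is \emph{semifree} if all weights on the normal bundles are $\pm1$. Then $l=1$, the hypothesis is easy to test, and the formula has the shape of \eqref{eqGr}. We say that the orbit of $x\notin X^\gamma$ \emph{runs from $F$ to $F'$} if $\gamma(u)x$ tends to $F$ as $u\to0$ and to $F'$ as $u\to\infty$.

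\begin{thm}\label{thmsemifree}
Suppose that $\gamma$ acts semifreely and that
\begin{enumerate}
\item[(i)] $\rk N_F^+>\rk N_{F'}^+$ and $\rk N_F^-<\rk N_{F'}^-$ whenever an orbit runs from $F$ to $F'$;
\item[(ii)] $N_F^+$ and $N_F^-$ have nonnegative degree on each rational curve in $F$, for all $F$.
\end{enumerate}
Then $\cS_\gamma=[\cO_{F_0}]$, and for every $F$ and every $a\in K_T(F)$ we have
\begin{equation}\label{eqsemifree}
[\cO_{F_0}]*\Phi^+(a)=q^{d_F}\,\Phi^-(a)\quad\mbox{in } QK_T(X).
\end{equation}
For an arbitrary semifree action, both identities hold modulo the monomials $q^{[C]}$, where $C$ runs over the orbit closures violating {\upshape(i)} and the curves violating {\upshape(ii)}.
\end{thm}

\noindent For $X=G/P$ this is the theorem of \cite{IKN}, and so it contains \eqref{eqGr}; see Corollary \ref{corflag}. It also applies to odd symplectic Grassmannians and to a family of bisymplectic Grassmannians (\textbf{Proposition \ref{propiso}}), which are not homogeneous.

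\begin{remark}
In quantum cohomology, McDuff and Tolman \cite{McTo} proved the analogue of \eqref{eqsemifree} for all semifree actions, up to undetermined terms of higher order in $q$. Gonz\'alez \cite{Gonz} determined the quantum cohomology when, in addition, the fixed points are isolated. Theorem \ref{thmsemifree} identifies the curves which can cause higher terms, and does so in $K$-theory, where no term vanishes for dimension reasons.
\end{remark}

One would most like \eqref{eqmain} to be an equality for all actions. This is false. In \textbf{Proposition \ref{propsharp}} we show that neither (i) nor (ii) can be dropped, even for the blow-up of $\PP^2$ at a point. We do not compute the correction terms in $I_\gamma$, and we do not claim that they are nonzero whenever $I_\gamma\ne0$.

In \cite{LLSY}, formula \eqref{eqGr} is used to reduce some quantum structure constants to classical ones. Since we allow arbitrary cocharacters, we can reach all structure constants, although not by a positive rule.

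\begin{thm}\label{thmQtoC}
Suppose that the action is numerically convex, that $X^\gamma$ consists of $N$ points, and that their classes $d_p$ are distinct. Then every $a\in K_T(X)$ is uniquely of the form $\sum_{j=0}^{N-1}a_j\cT_\gamma^j(1)$, where the $a_j$ are rational functions of $q$ and the equivariant parameters, and
$$a*b=\sum\nolimits_{j=0}^{N-1}a_j\,\cT_\gamma^j(b)\quad\mbox{for all } b\in K_T(X).$$
Thus the classical data in \eqref{eqmain} determine the ring $QK_T(X)$.
\end{thm}

\begin{remark}
Shift operators and their factorization by localization are standard in cohomology \cite[\S8]{MaOk}, \cite{Irit}. In quantum $K$-theory, counts of sections appear in \cite{ChLe} for $G/P$ and in \cite{QKS} more generally; we make no claim on the construction of $\cS_\gamma$. The idea of computing a shift operator by proving that it is both polynomial and bounded is used by Okounkov \cite{Okou} for minuscule shifts on Nakajima varieties. In that setting, products over rational walls and fixed loci of cyclic groups occur in \cite{OkSm, KoSm}. The bounds there come from the symplectic form. Here they come from the two evaluation maps, one controlling each end of the torus.
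\end{remark}

Section 2 constructs the maps $\Phi^\pm$. Section 3 recalls quantum $K$-theory and splits the Seidel operator into fractional shifts. Section 4 computes these shifts and proves Theorem \ref{mainthm}. The applications to semifree actions are in section 5, and those to isolated fixed points are in section 6.

\section{Attracting classes in equivariant $K$-theory}

All $K$-groups are algebraic and have rational coefficients. Let $\tilde T=T\times\C^*$ act on any $T$-variety $Y$ through $(h,t)\mapsto h\gamma(t)$. Then $K_T(Y)=K_{\tilde T}(Y)/(t-1)$. If $\gamma$ acts trivially on $F$, then $K_{\tilde T}(F)=K_T(F)[t^{\pm1}]$, where the exponent of $t$ is the weight of the second factor.

For a virtual bundle $V=\sum_{w\in\Q} V_wt^w$, put
$$|V|_+=\sum\nolimits_{w>0}w\rk V_w,\qquad |V|_-=\sum\nolimits_{w<0}|w|\rk V_w.$$
Put $e(V)=\sum_i(-1)^i\wedge^iV^\vee$ for a bundle $V$, and extend this multiplicatively to virtual bundles with $V_0=0$. The expansions of $e(V)$ begin with
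\begin{equation}\label{eqorder}
\mbox{a unit times } t^{|V|_-}\mbox{ at } t=\infty,\qquad \mbox{a unit times } t^{-|V|_+}\mbox{ at } t=0.
\end{equation}

The next lemma is a $K$-theoretic form of the canonical classes of \cite{McTo}, and a simple instance of the weight conditions in \cite{HaLe, Okou}.

\begin{lemma}\label{lemPhi}
Let $Y$ be a smooth projective $T$-variety, possibly disconnected. Let $F$ run over the components of $Y^\gamma$, with normal bundles taken in $Y$.
\begin{enumerate}
\item If $0\neq c\in K_{\tilde T}(Y)$, then for some $F$ the class $c|_F$ is a nonzero multiple of $e(N_F^-)$ in $K_T(F)[t^{\pm1}]$.
\item For $a=(a_F)\in K_T(Y^\gamma)$ there is a unique $\tilde\Phi^+(a)\in K_{\tilde T}(Y)$ such that, for every $F$, the quotient $\tilde\Phi^+(a)|_F/e(N_F^-)$ is regular at $t=0$ and takes the value $a_F$ at $t=\infty$.
\item Setting $t=1$ gives an isomorphism $\Phi^+:K_T(Y^\gamma)\to K_T(Y)$.
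\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{BiBi}, $W_F=\{y\mid\lim_{u\to0}\gamma(u)y\in F\}$ is an affine space bundle over $F$, and its normal bundle along $F$ is $N_F^-$. Number the components so that each union $\bigcup_{j\geq i}W_{F_j}$ is closed. Let $K^i\subset K_{\tilde T}(Y)$ be spanned by the sheaves supported on this union. Classes in $K^i$ vanish on $F_j$ for $j<i$. By \eqref{eqorder}, $e(N_{F_i}^-)$ is not a zero divisor. Hence excision, homotopy invariance and the self-intersection formula show that
$$K^i/K^{i+1}\longrightarrow K_T(F_i)[t^{\pm1}],\qquad c\mapsto c|_{F_i}/e(N_{F_i}^-),$$
is an isomorphism. This gives (1).

The condition in (2) says that $\tilde\Phi^+(a)|_F-a_Fe(N_F^-)$ involves only powers $t^k$ with $0\leq k<|N_F|_-$. The polynomial $e(N_F^-)$ has degree $|N_F|_-$, and its constant and leading coefficients are units. So every Laurent polynomial has a unique remainder of this form modulo $e(N_F^-)$. We can therefore meet the conditions at $F_1,F_2,\ldots$ in turn by adding elements of $K^1,K^2,\ldots$. Uniqueness follows from (1).

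For $a\in K_T(F_i)$, the construction gives $\tilde\Phi^+(a)\in K^i$, with image $a$ in $K^i/K^{i+1}$. Thus $\tilde\Phi^+$ extends to an isomorphism $K_T(Y^\gamma)[t^{\pm1}]\to K_{\tilde T}(Y)$, and (3) follows.
\end{proof}

Replacing $\gamma$ by $\gamma^{-1}$ defines $\tilde\Phi^-$ and $\Phi^-$. Thus $\tilde\Phi^-(a)|_F/e(N_F^+)$ is regular at $t=\infty$ and equals $a_F$ at $t=0$. For $Y=Y_s$ we write $\tilde\Phi_s^\pm$, $\Phi_s^\pm$ and $N^\pm_{F,s}$. For $Y=X$, the defining conditions give
\begin{equation}\label{eqsource}
\Phi^+(1_{F_0})=1,\qquad \Phi^-(1_{F_0})=[\cO_{F_0}].
\end{equation}
Applied to a general cocharacter, the lemma also shows that $K_T(Y)$ is a free module over the representation ring, so it embeds in its localization.

\begin{lemma}\label{lemSchubert}
Let $X=G/P$ and let $T\subset G$ be a maximal torus. Let $U^\pm$ be the subgroups generated by the root groups of positive and of negative $\gamma$-weight, and let $B_0\supset T$ be a Borel subgroup of the centralizer of $\gamma$. Then for $x\in X^T$,
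$$\Phi^\pm\big([\cO_{\overline{B_0x}}]\big)=[\cO_{\overline{B_0U^\pm x}}].$$
\end{lemma}

\begin{proof}
It suffices to treat the sign $+$. Let $\Omega=\overline{B_0U^+x}$, a Schubert variety for the Borel subgroup $B_0U^+$, and let $x\in F$. The group $U^+$ is transitive on the fibers of $W_F\to F$. So near $F$ the variety $\Omega$ is the preimage of $\overline{B_0x}$ in $W_F$, and $[\cO_\Omega]|_F=[\cO_{\overline{B_0x}}]\,e(N_F^-)$.

Let $F'\neq F$. Take a Bott--Samelson resolution $\pi:\Omega'\to\Omega$; it is equivariant, and $\pi_*[\cO_{\Omega'}]=[\cO_\Omega]$. For a $\gamma$-fixed component $Z\subset\Omega'$ over $F'$, the map $d\pi:N_Z^+\to\pi^*N_{F'}^+$ is onto, because $\mathrm{Lie}\,U^+$ generates $N_{F'}^+$. Let $H_Z$ be its kernel. Localization gives
$$[\cO_\Omega]|_{F'}/e(N_{F'}^-)=\sum\nolimits_Z\pi_*\big(1/e(H_Z\oplus N_Z^-)\big).$$
The source of $\Omega'$ lies over $F$, so $N_Z^-\neq0$. By \eqref{eqorder}, each term is regular at $0$ and vanishes at $\infty$. Now apply the uniqueness in Lemma \ref{lemPhi}.
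\end{proof}

\section{Quantum $K$-theory and fractional shift operators}

\subsection{Quantum $K$-theory}
Curve classes are taken modulo numerical equivalence. Let $\mathrm{Eff}$ be the monoid of effective classes. If an orbit with stabilizer of order $u$ and closure $C$ runs from $F$ to $F'$, then $d_{F'}-d_F=u[C]$. Every component other than $F_0$ is the end of an orbit, so $d_F\in\mathrm{Eff}$ for all $F$.

Let $\cO^\vir$ denote the virtual structure sheaf. Using $\overline{\cM}_{0,2}(X,d)$ and $\overline{\cM}_{0,3}(X,d)$ respectively, define an operator $\cG$ and a product $*$ on $QK_T(X)=K_T(X)[[q]]$ by
\begin{align*}
\cG(a)&=a+\sum\nolimits_{d\neq0}q^d\,\ev_{2*}(\ev_1^*a\cdot\cO^\vir),\\
\cG(a*b)&=\sum\nolimits_{d}q^d\,\ev_{2*}(\ev_1^*a\cdot\ev_3^*b\cdot\cO^\vir).
\end{align*}
This is the product of Givental and Lee \cite{Give, Lee}, written with correspondences instead of dual bases. Its unit is $1$.

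We use the virtual localization formula \cite{GrPa}, \cite[\S3]{Qu}. For a torus acting on a moduli stack of stable or twisted stable maps, it states that
\begin{equation}\label{eqloc}
\cO^\vir=\sum\nolimits_Z\iota_{Z*}\big(\cO_Z^\vir/e(N_Z^\vir)\big)
\end{equation}
in localized $K$-theory. Here $Z$ runs over the fixed components, $\cO_Z^\vir$ comes from the fixed part of the obstruction theory, and $N_Z^\vir$ is the moving part of the virtual tangent bundle $T^\vir$. As usual we pass to a finite cover of the torus, so weights may be fractional.

\subsection{Twisted stable maps}
Let $s\in\Q$ have denominator $r$. Let $\omega\in\mu_r$ act on $X$ by $\gamma(\omega^{rs})$; the fixed locus is $Y_s$. For $0\ne d\in\frac1r\mathrm{Eff}$, let $\cM^s_d$ be the stack of genus zero stable maps $f:(C,x_1,x_2)\to X$ of class $rd$, together with a $\mu_r$-action on $(C,x_1,x_2)$, such that
\begin{itemize}
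\item $f$ is equivariant;
\item the action is balanced at the nodes, and free away from nodes and markings;
\item $\omega$ acts on $T_{x_1}C$ by $\omega$ and on $T_{x_2}C$ by $\omega^{-1}$.
\end{itemize}
This is an open and closed substack of the stack of twisted stable maps to $[X/\mu_r]$ \cite{AGV}. So it is proper, and it has a perfect obstruction theory whose $T^\vir$ is the $\mu_r$-invariant part of that of $\overline{\cM}_{0,2}(X,rd)$. It carries maps $\ev_i:\cM_d^s\to Y_s$ and line bundles $L_i=T_{x_i}^*C$. For integral $s$ it is $\overline{\cM}_{0,2}(X,d)$.

Fix the least common denominator $m$ of the walls. From now on, series in $q$ have exponents in $\frac1m\mathrm{Eff}$.

\begin{defn}\label{defgood}
A $\gamma$-fixed point of $\cM_d^s$ is \emph{good} if at this point
$$|T^\vir-\ev_i^*TY_s|_+\geq0\quad\mbox{and}\quad|T^\vir-\ev_i^*TY_s|_-\geq0\qquad\mbox{for } i=1,2.$$
Let $I_\gamma$ be the closed ideal generated by those $q^d$ for which $\cM_d^s$ has a fixed point that is not good, for some wall $s$.
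\end{defn}

Goodness can be tested on components. Let $(C,x_1,x_2,f)$ be a fixed point and choose $i\in\{1,2\}$. For a component $C_v$ of $C$, let $y_v\in C_v$ be $x_i$ if $x_i\in C_v$, and otherwise the node leading towards $x_i$. Let $\Gamma_v\subset\mu_r$ be the stabilizer of $C_v$, and put
$$V_v=\chi\big(C_v,f^*TX(-y_v)\big)-H^0\big(C_v,TC_v(-y_v)\big).$$

\begin{lemma}\label{lemtree}
The point is good if $|V_v^{\Gamma_v}|_\pm\geq0$ for both choices of $i$ and for every component $C_v$ not contracted by $f$. This inequality holds whenever $f^*TX|_{C_v}$ is globally generated. In particular, $I_\gamma=0$ if $X$ is convex.
\end{lemma}

\begin{proof}
Since $C$ is a tree, $\chi(C,f^*TX)=T_{f(x_i)}X+\sum_v\chi(C_v,f^*TX(-y_v))$. The deformations of $(C,x_1,x_2)$ minus its infinitesimal automorphisms equal $W-\sum_vH^0(TC_v(-y_v))$. Here $W$ is the sum of the smoothings of the nodes and of the tangent lines to each $C_v$ at its special points other than $y_v$. Hence
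$$T^\vir-\ev_i^*TY_s=\Big(W+\sum\nolimits_vV_v\Big)^{\mu_r},$$
and $W$ is an actual representation. If $C_v$ is contracted, then by stability the torus acts trivially on it, and $V_v$ has weight zero. This proves the first claim. If $C_v$ is not contracted and $f^*TX|_{C_v}$ is globally generated, then $H^1(f^*TX(-y_v))=0$ and $df$ is injective on sections. So $V_v$ is an actual representation.
\end{proof}

\subsection{Fractional shift operators}
Let $\hat T=\tilde T\times\C^*$, where the basic character of the new factor is written $z^{1/m}$. For a wall $s$, let $\hat T$ act on $Y_s$ and $\cM_d^s$ through
$$\hat T\to\tilde T,\qquad(h,t,z)\mapsto(h,t_s),\qquad t_s:=tz^{-s}.$$
Put $\KK_s=K_{\hat T}(Y_s)$. We view $\tilde\Phi_s^\pm(a)$ and $N_{F,s}^\pm$ as $\hat T$-equivariant classes, so that $t_s$ takes the place of $t$ in them. The ring $K_{\hat T}(F)=K_T(F)[t^{\pm1},z^{\pm1/m}]$ does not depend on $s$. On series in $q$ with coefficients in the localization of $\KK_s$, define
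$$J_s(a)=a+\sum_{d\neq0}q^d\,\ev_{2*}\frac{\ev_1^*a\cdot\cO^\vir_{\cM_d^s}}{1-z^{1/r}L_2},\qquad
J'_s(a)=a+\sum_{d\neq0}q^d\,\ev_{2*}\frac{\ev_1^*a\cdot\cO^\vir_{\cM_d^s}}{1-z^{-1/r}L_1}.$$
Let $s\leq s'$ be walls, with denominators $r$ and $r'$. Write the normal bundle of $F$ in $X$ as $\sum_{w\ne0}N_wt^w$, and set
\begin{equation}\label{eqnu}
\nu_{s',s}=\sum_{w<0}\ \sum_{s'w<k\leq sw}N_w\,t^wz^{-k}-\sum_{w>0}\ \sum_{sw<k\leq s'w}N_w\,t^wz^{-k}\qquad(k\in\mathbb{Z}).
\end{equation}
Define an operator $\Delta_{s',s}$ from localized $\KK_s$ to localized $\KK_{s'}$ by
$$\Delta_{s',s}(a)|_F=q^{(s'-s)d_F}\,a|_F/e(\nu_{s',s}).$$
Clearly $\Delta_{s,s}=1$ and $\Delta_{s'',s'}\Delta_{s',s}=\Delta_{s'',s}$.

We now construct an $X$-bundle $\cE=\cE_{s',s}$ over the projective line $\mathcal{B}$ with orbifold points $0$ and $\infty$ of orders $r$ and $r'$. Take the charts $[(\C\times X)/\mu_r]$ and $[(\C\times X)/\mu_{r'}]$, with coordinates $(\xi,x)$ and $(\xi',x')$. The groups act on $X$ as above, and $\omega$ multiplies $\xi$ by $\omega$ and $\xi'$ by $\omega^{-1}$. Glue the charts along $\C^*\times X\ni(\zeta,y)$ by
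$$\zeta=\xi^r=(\xi')^{-r'},\qquad x=\gamma(\xi^{rs})y,\qquad x'=\gamma\big((\xi')^{-r's'}\big)y.$$
Let $\hat T$ act by $(\zeta,y)\mapsto(z^{-1}\zeta,h\gamma(t)y)$. In the charts this action is
$$(\xi,x)\mapsto\big(z^{-1/r}\xi,\,h\gamma(t_s)x\big),\qquad(\xi',x')\mapsto\big(z^{1/r'}\xi',\,h\gamma(t_{s'})x'\big).$$
A line bundle $L$ on $X$, linearized with weight zero on $F_0$, glues to a line bundle $L_\cE$. We say that a curve in $\cE$ has degree $d$ if $L_\cE$ has degree $L\cdot d$ on it for all $L$.

Let $\cN_d$ be the stack of two-pointed genus zero twisted stable maps to $\cE$ of degree $d$, of degree one over $\mathcal B$, whose markings lie over $0$ and $\infty$ respectively. If $r=1$ or $r'=1$, the condition on the marking is imposed on $\cO^\vir$ by Gysin pullback. The evaluation maps go to $Y_s$ and $Y_{s'}$. Since $\cN_d$ is proper, the formula
$$M_{s',s}(a)=\sum\nolimits_dq^d\,\ev_{2*}\big(\ev_1^*a\cdot\cO^\vir_{\cN_d}\big)$$
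defines an operator $\KK_s[[q]]\to\KK_{s'}[[q]]$ without any localization.

\begin{defn}\label{defSeidel}
The bundle $\cE_{1,0}\to\PP^1$ is Seidel's fibration for $\gamma$. The \emph{Seidel element} is $\cS_\gamma=\cG^{-1}\big(M_{1,0}(1)|_{t=z=1}\big)\in QK_T(X)$.
\end{defn}

\begin{prop}\label{propfactor}
We have $M_{s',s}=J'_{s'}\,\Delta_{s',s}\,J_s$.
\end{prop}

\begin{proof}
Apply \eqref{eqloc} to the torus with coordinates $(t,z)$. A fixed map consists of a section $y=p$, with $p$ in some component $F$ of $X^\gamma$, and possibly of one tree over $0$ and one over $\infty$. Pulled back to the charts, the trees become curves with an action of $\mu_r$ or $\mu_{r'}$, attached to the section at balanced nodes. So the first tree is a $\gamma$-fixed point of some $\cM^s_{d_1}$, attached at $x_2$. The second is a $\gamma$-fixed point of some $\cM^{s'}_{d_2}$, attached at $x_1$. An automorphism of the whole map is the identity on the section in each chart, so it is a pair of automorphisms of the trees. The fixed locus is thus a union of fiber products $Z\times_FZ'$ of fixed components. If a tree is absent, we replace its moduli stack by $Y_s$ or $Y_{s'}$.

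Let $v\in T_pX$ have weight $w$. The deformation $\zeta^{-k}v$ of the section has character $t^wz^{-k}$. It is regular at $0$ if and only if $k\leq sw$, and regular at $\infty$ if and only if $k\geq s'w$. The terms with $k=s'w$ make up $TY_{s'}$. By \v{C}ech cohomology, the Euler characteristic of the vertical tangent bundle on the section is therefore $TY_{s'}+\nu_{s',s}$. The same computation for $L_\cE$ shows that the section has degree $(s'-s)d_F$.

The contribution of $T\mathcal B$ cancels against the reparametrizations of the section and the conditions on the markings. The normalization sequence now gives
$$T^\vir_{\cN_d}=\big(T^\vir_{\cM^s}-TY_s+z^{-1/r}L_2^\vee\big)+\nu_{s',s}+\big(T^\vir_{\cM^{s'}}+z^{1/r'}L_1^\vee\big).$$
Here $TY_s$ is taken at $p$. The two line bundles smooth the attaching nodes, and each is omitted when its tree is absent. The only fixed deformations of the section are those in $TF$. So the fixed part of the normalization sequence identifies the obstruction theory of $Z\times_FZ'$ with that of the fiber product. Its virtual structure sheaf is therefore the Gysin pullback of $\cO_Z^\vir\boxtimes\cO_{Z'}^\vir$ along the diagonal of $F$.

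By \eqref{eqloc} on $\cM^s$, the first bracket, summed over $Z$, contributes $J_s(a)|_F$. The middle term and the degree of the section contribute $\Delta_{s',s}$. By \eqref{eqloc} on $\cM^{s'}$, the last bracket, summed over $F$ and $Z'$, contributes $J'_{s'}$.
\end{proof}

\begin{cor}\label{corshift}
The operator $\bS_{s',s}:=J_{s'}^{-1}\Delta_{s',s}J_s$ maps $\KK_s[[q]]$ into $\KK_{s'}[[q]]$, and $\bS_{s'',s'}\bS_{s',s}=\bS_{s'',s}$.
\end{cor}

\begin{proof}
We have $\bS_{s',s}=M_{s',s'}^{-1}M_{s',s}$, and $M_{s',s'}=J'_{s'}J_{s'}$ has constant term $1$ in $q$. The second claim follows from the same property of $\Delta$.
\end{proof}

\begin{prop}\label{propmodule}
The specialization of $\bS_{1,0}$ at $t=z=1$ is $\cT_\gamma=\cS_\gamma*$.
\end{prop}

\begin{proof}
We follow the argument of \cite[\S8.3]{MaOk}. Let $s\in\{0,1\}$, and regard the operators on $\KK_s$ as functions of $z$, with $t_s$ fixed. At $z=0$ we have $J_s=\cG$ and $J'_s=1$. At $z=\infty$ we have $J_s=1$ and $J'_s=\cG$. Each coefficient of $M_{s,s}=J'_sJ_s$ is a Laurent polynomial in $z$, so it is constant. Thus $J'_sJ_s=\cG$ and $M_{1,0}=\cG\,\bS_{1,0}$.

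Let $b\in K_T(X)$. Define $J_s^b$ and $J_s'^{\,b}$ by the sums in $J_s$ and $J'_s$, taken over $\overline{\cM}_{0,3}(X,d)$ for all $d\ge0$, with an extra factor $\ev_3^*b$. Add to $\cN_d$ a third marking, lying over $0$ or over $\infty$, and insert $b$ there. For $s\le s'$ in $\{0,1\}$, the proof of Proposition \ref{propfactor} shows that the resulting operators are
$$M^0_{s',s}=(1-z)J'_{s'}\Delta_{s',s}J_s^b,\qquad M^\infty_{s',s}=(1-z^{-1})J_{s'}'^{\,b}\Delta_{s',s}J_s.$$
For $s=s'$ they are again regular at $z=0$ and $z=\infty$, hence constant. Evaluating the first at $0$ and the second at $\infty$ shows that both equal $\cG\circ(b\,*)$. Therefore
$$(1-z)J_s^b=J_s\circ(b\,*),\qquad(1-z^{-1})J_s'^{\,b}=\cG\circ(b\,*)\circ J_s^{-1}.$$
It follows that $M^0_{1,0}=\cG\circ\bS_{1,0}\circ(b\,*)$ and $M^\infty_{1,0}=\cG\circ(b\,*)\circ\bS_{1,0}$.

The class $b$ extends to $\cE_{1,0}$, and the fibers over $0$ and $\infty$ have the same class in $K_T(\cE_{1,0})$. So $M^0_{1,0}=M^\infty_{1,0}$ at $t=z=1$. Applying this to $1$ gives $\bS_{1,0}(b)=b*\cS_\gamma$ at $t=z=1$.
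\end{proof}

\section{Seidel action on $QK_T(X)$}

\subsection{Main propositions}
Let $\tau\in\Q$, and let $\varphi$ lie in the localization of $K_T(F)[t^{\pm1},z^{\pm1/m}]$. Substitute $t=vz^\tau$, where $v$ is a new variable, and view $\varphi$ as a rational function of a root of $z$. We write
$$\varphi\sim_\tau a$$
if this function is regular at $z=0$ and takes the value $a$ at $z=\infty$. For series in $q$, the notation refers to the coefficients of all monomials outside $I_\gamma$. Note that the substitution gives $t_s=vz^{\tau-s}$.

\begin{prop}\label{propestimate}
Let $s$ be a wall. Let $\tau\in\Q$ not be a wall, and suppose that no wall lies strictly between $s$ and $\tau$. Let $\pm$ be the sign of $\tau-s$. Then for all $a\in K_T(X^\gamma)$ and all $F$,
$$J_s\big(\tilde\Phi_s^\pm(a)\big)|_F\big/e(N_{F,s}^\mp)\sim_\tau a_F.$$
\end{prop}

\begin{proof}
Put $b=\tilde\Phi_s^\pm(a)$. For the coefficient of $q^0$, the claim is the definition of $b$. Let $d\neq0$ and $q^d\notin I_\gamma$. By \eqref{eqloc}, the coefficient of $q^d$ is a sum over the $\gamma$-fixed components $Z\subset\cM_d^s$ with $\ev_2(Z)\subset F$. The term of $Z$ is the pushforward to $F$ of
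$$\cO_Z^\vir\cdot A_Z\cdot\frac1{1-z^{1/r}L_2},\qquad A_Z=\frac{\ev_1^*b\cdot\ev_2^*e(N_{F,s}^\pm)}{e(N_Z^\vir)}.$$
We show that $A_Z$ is regular at $z=0$ and $z=\infty$, and that the last factor is $\sim_\tau0$.

The factor $A_Z$ depends on $t$ and $z$ only through $t_s$. Suppose that the sign is $+$. The exponents of $t_s$ in $\ev_1^*b$ lie between $0$ and $|\ev_1^*TY_s|_-$. Those in $\ev_2^*e(N^+_{F,s})$ lie between $-|\ev_2^*TY_s|_+$ and $0$. By \eqref{eqorder}, the exponents in the expansion of $A_Z$ are
$$\leq-|T^\vir-\ev_1^*TY_s|_-\ \mbox{ at } t_s=\infty,\qquad\geq|T^\vir-\ev_2^*TY_s|_+\ \mbox{ at } t_s=0.$$
For the sign $-$, the same bounds hold with $\ev_1$ and $\ev_2$ interchanged. The points of $Z$ are good, so $A_Z$ is regular at both ends.

Let $\epsilon\in\Q$ be the weight of $T_{x_2}C$ on $Z$. After the substitution, $z^{1/r}L_2$ has degree
$$\delta=1/r-\epsilon(\tau-s)$$
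in $z$. It remains to prove that $\delta>0$. This is clear if $\epsilon=0$.

Let $\epsilon\neq0$, and let $C'$ be the component containing $x_2$. By stability, $f(C')\not\subset X^\gamma$. Choose a coordinate $\eta$ on $C'$ which is zero at $x_2$ and infinite at the other fixed point of the torus. Since $f$ is fixed by $\gamma$ and is $\mu_r$-equivariant, we have, for all real $\kappa$,
$$f\big(e^{2\pi\sqrt{-1}\epsilon\kappa}\eta\big)=\gamma\big(e^{2\pi\sqrt{-1}\kappa}\big)f(\eta),\qquad
f\big(e^{-2\pi\sqrt{-1}/r}\eta\big)=\gamma\big(e^{2\pi\sqrt{-1}s}\big)f(\eta).$$
Taking $\kappa=1/(r\epsilon)$ gives $f(C')\subset Y_{s+\kappa}$. So $s+\kappa$ is a wall different from $s$. By the choice of $\tau$, the number $s+\kappa-\tau$ has the sign of $\kappa$, which is the sign of $\epsilon$. Hence $\delta=\epsilon(s+\kappa-\tau)>0$.
\end{proof}

\begin{prop}\label{propstep}
Let $s<s'$ be consecutive walls. For all $a\in K_T(X^\gamma)$,
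$$\bS_{s',s}\big(\tilde\Phi_s^+(a)\big)\equiv\tilde\Phi_{s'}^-\big(q^{(s'-s)D}a\big)\pmod{I_\gamma}.$$
\end{prop}

\begin{proof}
Let $c$ be the left side minus the right side. By Corollary \ref{corshift}, $c\in\KK_{s'}[[q]]$.

If $N_w\neq0$, then $k/w$ is a wall for every integer $k$. So only $k=sw$ occurs in the first sum of \eqref{eqnu}, and only $k=s'w$ in the second. That is, $\nu_{s',s}=N_{F,s}^--N_{F,s'}^+$. Since $J_{s'}\bS_{s',s}=\Delta_{s',s}J_s$, we obtain
$$\frac{J_{s'}(c)|_F}{e(N_{F,s'}^+)}=q^{(s'-s)d_F}\,\frac{J_s(\tilde\Phi_s^+(a))|_F}{e(N_{F,s}^-)}-\frac{J_{s'}\big(\tilde\Phi_{s'}^-(q^{(s'-s)D}a)\big)|_F}{e(N_{F,s'}^+)}.$$
Choose a rational $\tau$ with $s<\tau<s'$. By Proposition \ref{propestimate}, both terms on the right are $\sim_\tau q^{(s'-s)d_F}a_F$. So the left side is $\sim_\tau0$ for every $F$.

Suppose that some monomial $q^d\notin I_\gamma$ has a nonzero coefficient $c_d$ in $c$. Choose such a $d$ of least degree with respect to an ample class. No divisor of $q^d$ lies in $I_\gamma$, so $c_d$ is also the coefficient of $q^d$ in $J_{s'}(c)$. By Lemma \ref{lemPhi}(1) for $\gamma^{-1}$, with the factor $z$ adjoined to $T$, there is an $F$ such that $c_d|_F/e(N_{F,s'}^+)$ is a nonzero Laurent polynomial. It remains one after the substitution $t=vz^\tau$. Such a polynomial cannot be regular at $0$ and vanish at $\infty$, a contradiction.
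\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
By Corollary \ref{corshift}, $\bS_{1,0}=\bS_{s_l,s_{l-1}}\cdots\bS_{s_1,s_0}$. Each factor is linear over the representation ring of $\hat T$ and is defined without localization. So we may set $t=z=1$. By Proposition \ref{propstep} and Lemma \ref{lemPhi}(3), the factor $\bS_{s_j,s_{j-1}}$ becomes $\Theta_j$ modulo $I_\gamma$. By Proposition \ref{propmodule}, the product becomes $\cT_\gamma$. \qed

\begin{example}
Let $\gamma$ act on $\PP^2$ with weights $(0,1,3)$. The fixed points $p_0,p_1,p_2$ have $d_p=0,1,3$, and the walls are $0,\frac13,\frac12,\frac23,1$. Non-equivariantly, $(\Phi_s^+)^{-1}\Phi_s^-$ interchanges $p_0$ and $p_2$ for $s=\frac13,\frac23$, and interchanges $p_1$ and $p_2$ for $s=\frac12$. Starting from $1=\Phi^+(1_{p_0})$, we spend the four intervals at $p_0,p_2,p_1,p_1$. The exponent of $q$ is $0+\frac36+\frac16+\frac13=1$. Hence $\cS_\gamma=q\,\Phi^-(1_{p_1})=q\,[\cO_{\rm line}]$, the fourth quantum power of the class of a line.
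\end{example}

\section{Seidel products for semifree actions}

\subsection{Proof of Theorem \ref{thmsemifree}}
The walls are the integers, so $m=1$ and $\cT_\gamma\circ\Phi^+\equiv\Phi^-\circ q^D$ modulo $I_\gamma$. By \eqref{eqsource}, this gives $\cS_\gamma\equiv[\cO_{F_0}]$. By Lemma \ref{lemtree}, it now suffices to show that $|V_v|_\pm\geq0$ whenever the curve $f(C_v)$ violates neither (i) nor (ii).

If $f(C_v)\subset F$, then the torus acts trivially on $C_v$, and $|V_v|_\pm=\deg f^*N_F^\pm\geq0$.

Otherwise $C_v$ covers the closure of an orbit running from some $F$ to some $F'$, and is totally ramified over the two ends. Let $k$ be the degree of the cover, and put
$$\theta=t^{1/k},\qquad\alpha=\rk N_F^+-\rk N_{F'}^+,\qquad\beta=\rk N_{F'}^--\rk N_F^-.$$
The character of $TX$ at $F$ minus that at $F'$ is $\alpha(t-1)+\beta(1-t^{-1})$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume that $y_v$ lies over $F'$. Localization on $C_v$ gives
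$$V_v=\frac{\alpha(t-1)+\beta(1-t^{-1})}{1-\theta^{-1}}-(\theta+1)=\alpha\sum_{j=1}^{k}\theta^j+\beta\sum_{j=0}^{k-1}\theta^{-j}-\theta-1.$$
Since $\alpha,\beta\geq1$, this is an actual representation. \qed

\subsection{Flag varieties and isotropic Grassmannians}

\begin{cor}[\cite{IKN}]\label{corflag}
Let $G$ be of adjoint type, let $\varpi^\vee$ be a minuscule coweight, and let $w$ be the shortest Weyl group element with $w\varpi^\vee=w_0\varpi^\vee$. Put $X^u=\overline{B^-uP/P}$. Then in $QK_T(G/P)$,
$$[\cO_{X^w}]*[\cO_{wX^u}]=q^{\varpi^\vee-u^{-1}\varpi^\vee}[\cO_{X^{wu}}].$$
\end{cor}

\begin{proof}
Take $\gamma=-\varpi^\vee$. The action is semifree and $G/P$ is convex, so $I_\gamma=0$ and \eqref{eqsemifree} holds. The component $F$ through $uP$ has $d_F=\varpi^\vee-u^{-1}\varpi^\vee$. In Lemma \ref{lemSchubert}, choose $B_0\subset B^-$. Then $B_0U^+=B^-$ and $B_0U^-=w^{-1}B^-w$. So \eqref{eqsemifree} reads $[\cO_{w^{-1}X^w}]*[\cO_{X^u}]=q^{d_F}[\cO_{w^{-1}X^{wu}}]$. Translate this by $w$.
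\end{proof}

\begin{prop}\label{propiso}
Let $\rho\in\{1,2\}$, and let $A$ and $B$ be vector spaces of dimension at least $\max\{k,\rho(k-1)\}$. Fix $\rho$ skew forms on $A\oplus B$ for which $A$ and $B$ are isotropic. Suppose that their common zero scheme $X\subset Gr(k,A\oplus B)$ is smooth of codimension $\rho\binom k2$. Let $\gamma$ act with weight $1$ on $A$ and weight $0$ on $B$. Then \eqref{eqsemifree} holds, with $F_0=Gr(k,B)$. In particular,
$$[\cO_{Gr(k,B)}]*[\cO_{Gr(k,A)}]=q^d,$$
where $d$ has Pl\"ucker degree $k$.
\end{prop}

\begin{proof}
A fixed component $F$ consists of subspaces $U_A\oplus U_B$ with $U_A\subset A$ and $U_B\subset B$ of fixed dimensions $i$ and $j=k-i$. The normal bundle of $X$ is $(t\wedge^2\cU^\vee)^{\oplus\rho}$, where $\cU$ is the tautological bundle. Hence the action is semifree, and
$$N_F^+=\mathrm{Hom}(U_B,A/U_A)-\rho\wedge^2U_B^\vee.$$
Put $a=\dim A$. The rank of $N_F^+$ is $j(a-k+j)-\rho\binom j2$. From $j-1$ to $j$ it increases by $a-k+1+(2-\rho)(j-1)>0$. Moreover,
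$$c_1(N_F^+)=j\,c_1(U_A^\vee)+\big(a-i-\rho(j-1)\big)c_1(U_B^\vee)$$
is nef, because $i+\rho(j-1)\leq\rho(k-1)\leq a$. The same holds for $N_F^-$ with $A$ and $B$ interchanged. The integer $i$ strictly increases along every orbit, so (i) and (ii) hold.

Only $Gr(k,B)$ has $N^-=0$, so $X$ is connected with this source. The class $d_F$ has Pl\"ucker degree $i$. For the last formula take $F=Gr(k,A)$ and use \eqref{eqsource} for $\gamma^{-1}$.
\end{proof}

With $\rho=1$, $\dim A=n+1$ and $\dim B=n$, this covers the odd symplectic Grassmannians $IG(k,2n+1)$ for $2\leq k\leq n$ \cite{Miha}. With the forms $\sum_{i=1}^nx_i\wedge y_i$ and $\sum_{i=1}^nc_ix_i\wedge y_i$ for general $c_i$, it covers the bisymplectic Grassmannians \cite{Bene} with $2\le k<n$ and $n\geq2k-2$. In the latter case an element of $(SL_2)^n$ interchanges $A$ and $B$. So $\cT_\gamma^2=q^d\,\mathrm{Id}$ non-equivariantly, and $\cT_\gamma$ generates an action of $\mathbb{Z}/2\mathbb{Z}$ at $q=1$.

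\subsection{The two conditions cannot be dropped}

\begin{prop}\label{propsharp}
Let $X$ be the blow-up of $\PP^2$ at a point. There is a semifree action on $X$ satisfying {\upshape(i)}, and another satisfying {\upshape(ii)}, for which \eqref{eqsemifree} fails. In both cases \eqref{eqmain} is not an equality.
\end{prop}

\begin{proof}
Let $E$ be the exceptional curve and $R$ a fiber of the ruling. We compute non-equivariantly. We have $\chi([\cO_E]|_E)=-1$ and $\chi([\cO_R]|_E)=1$. Stable maps of class $[E]$ are unobstructed, and their evaluation map is birational onto a power of $E$.

First let $\gamma$ scale the fibers of the ruling, with source $E$. Then (i) holds. For a point class $a$ on $E$, Lemma \ref{lemPhi} gives $\Phi^+(a)=[\cO_R]$ and $\Phi^-(a)=[\cO_{\rm pt}]$. So \eqref{eqsemifree} would say that $[\cO_E]*[\cO_R]=[\cO_{\rm pt}]$. After applying $\cG$, the coefficient of $q^{[E]}$ is $-[\cO_E]$ on the left and $0$ on the right. (Failures of this kind are known in cohomology \cite{McTo, Gonz}.)

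Next let $\gamma$ act on $\PP^2$ with weights $(0,0,1)$, and blow up a point of the fixed line. The fixed locus consists of a fiber $F_0$, a point $p\in E$ with weights $(1,-1)$, and a point with weights $(-1,-1)$. So (ii) holds. Lemma \ref{lemPhi} gives $\Phi^+(1_p)=[\cO_R]$ and $\Phi^-(1_p)=[\cO_E]$. Thus \eqref{eqsemifree} would say that $[\cO_R]*[\cO_R]=q^{[E]}[\cO_E]$. Apply $\chi([\cO_R]\cdot\cG(-))$ and take the coefficient of $q^{2[E]}$. The right side gives $-1$.

The left side is computed on the space of double covers $y^2=Q$ of $E$, where $Q$ is a binary quadric, with markings over three given distinct points. The three values of $y$ determine $Q$ and identify this space with $\PP^2$. The structure sheaf of the universal cover pushes forward to $\cO\oplus\big(\cO_E(-1)\boxtimes\cO_{\PP^2}(-1)\big)$. So the obstruction bundle, with fibers $H^1(f^*\cO_E(-1))$, is $\cO_{\PP^2}(-1)$. The left side therefore gives $\chi(\PP^2,\cO-\cO(1))=-2$.

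Finally, equality in \eqref{eqmain} would imply \eqref{eqsemifree}, by \eqref{eqsource}.
\end{proof}

\section{Quantum-to-classical for isolated fixed points}

\subsection{Proof of Theorem \ref{thmQtoC}}
Choose an ample class $H$ and a numbering of the fixed points with $H\cdot d_{p_1}<\cdots<H\cdot d_{p_N}$. The $H$-degree defines a valuation on series in $q$ over the fraction field of the representation ring.

Write $\bS_{1,0}=J_1^{-1}\Delta_{1,0}J_0$ as a matrix, using the restrictions to the fixed points as coordinates. The matrices $J_0$ and $J_1$ have constant term $1$. The matrix $\Delta_{1,0}$ is diagonal with entries $c_iq^{d_{p_i}}$. At $t=z=1$, formula \eqref{eqnu} gives
$$c_i=\prod\nolimits_\psi(1-\psi^{-1})^{\langle\psi,\gamma\rangle}\neq0,$$
where $\psi$ runs over the characters of $T$ in $T_{p_i}X$. By Corollary \ref{corshift} and Proposition \ref{propmodule}, the matrix of $\bS_{1,0}$ specializes to that of $\cT_\gamma$. Hence
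$$\mathrm{tr}\,(\wedge^j\cT_\gamma)=c_1\cdots c_j\,q^{d_{p_1}+\cdots+d_{p_j}}+\mbox{terms of higher $H$-degree}.$$
So the Newton polygon of the characteristic polynomial of $\cT_\gamma$ has $N$ distinct slopes, and $\cT_\gamma$ has $N$ distinct eigenvalues.

Over the fraction field of the coefficient ring, $QK_T(X)$ becomes an algebra of dimension $N$, in which the minimal polynomial of $\cS_\gamma$ has degree $N$. Therefore the powers $\cT_\gamma^j(1)$, $0\leq j<N$, form a basis. By Theorem \ref{mainthm} their coordinates are polynomials in $q$, so the $a_j$ are rational by Cramer's rule. The formula for $a*b$ follows from associativity. \qed

\subsection{A non-convex family}
Theorem \ref{thmQtoC} applies to a general cocharacter on any $G/P$. The last proposition shows that non-convex varieties also carry numerically convex actions which are far from semifree.

\begin{prop}
Let $X=IG(k,2n+1)$ with $2\leq k\leq n$, and let $T$ be a maximal torus of $Sp_{2n}$. Then $X$ is not convex, but every nonzero cocharacter of $T$ acts numerically convexly. A general one satisfies the hypotheses of Theorem \ref{thmQtoC}.
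\end{prop}

\begin{proof}
The $T$-fixed points are the isotropic coordinate subspaces, and their Pl\"ucker weights are distinct. So the last claim follows from the previous one.

The numbers in Definition \ref{defgood} are locally constant on the $\gamma$-fixed locus, each component of which contains a $T$-fixed point. So we may assume that $f$ is $T$-fixed, and apply Lemma \ref{lemtree}.

By \cite{Miha}, the odd symplectic group has two orbits on $X$. The closed orbit $Z\cong IG(k-1,2n)$ consists of the subspaces containing the kernel of the form. Its normal bundle is $\cU^\perp/\cU$, where $\cU$ is the tautological bundle of $Z$. The bundle $f^*TX|_{C_v}$ is globally generated if $f(C_v)$ meets the open orbit. The same is true if $f(C_v)\subset Z$ and $\cU^\perp/\cU$ is trivial on it.

The remaining $T$-stable curves are the lines $\{U_0\oplus\ell\mid\ell\subset W\}$ in $Z$, where $W$ is a plane and $U_0\oplus W$ is an isotropic coordinate subspace. On such a line, $\cU^\perp/\cU$ is the sum of $W/\ell$, $(W/\ell)^\vee$ and a trivial bundle. In particular $TX$ has a quotient of negative degree, so $X$ is not convex.

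The line lies in $\PP(W\oplus W^\vee)\subset Z$. Its normal bundle there has class $\ell^{-2}+\det W^\vee$, and the normal bundle of $\PP(W\oplus W^\vee)$ in $Z$ is globally generated. Also $(W/\ell)^\vee=W^\vee-\ell^{-1}$ in $K$-theory. Thus $V_v$ is the sum of an actual representation and
$$H^0\big(f^*\ell^{-2}(-y_v)\big)-H^0\big(f^*\ell^{-1}(-y_v)\big)=\sum_{j=0}^{2\delta-1}\psi^2\theta^j-\sum_{j=0}^{\delta-1}\psi\theta^j.$$
Here $\delta$ is the degree of $f|_{C_v}$, $\theta$ is the character of $T_{y_v}C_v$, and $\psi$ is that of $f^*\ell^{-1}$ at the other fixed point; both are characters of the torus times $\Gamma_v$. Squaring maps the terms of the second sum injectively to terms of the first. It preserves $\Gamma_v$-invariance and doubles the weight. Hence $|V_v^{\Gamma_v}|_\pm\geq0$.
\end{proof}

\end{document}
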